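\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\range}{\operatorname{range}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title[Partial Isometries of Compact Metric Spaces]{The Extension Problem for Partial Isometries of Compact Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Solecki and Vershik, the partial isometries of a finite metric space extend to isometries of a larger finite metric space. We determine what remains of this theorem when ``finite'' is replaced by ``compact''. One partial isometry of a compact metric space, with arbitrary domain, always extends to an isometry of a larger compact metric space. Two partial isometries need not extend simultaneously, even for a tripod. We characterize the families that do extend in terms of the Bohr topology of a free group. We also show that every compact metric space embeds isometrically into a homogeneous compact metric space to which all of its isometries extend, and we characterize the compact metric spaces that have a zero-dimensional homogeneous compact extension.
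\end{abstract}

\maketitle

\section{Introduction}

Hrushovski \cite{Hru} proved that every finite graph is an induced subgraph of a finite graph to which all of its partial automorphisms extend. Herwig and Lascar \cite{HL} generalized this to relational structures with forbidden configurations and related the problem to the profinite topology of free groups. The metric version is due to Solecki \cite{Solecki} and, independently, Vershik \cite{Vershik}. It states that every finite metric space $K$ is contained in a finite metric space $L$ such that every isometry between subsets of $K$ extends to an isometry of $L$. Other proofs were given by Pestov \cite{Pestov}, Rosendal \cite{Rosendal}, and Hubi\v{c}ka--Kone\v{c}n\'y--Ne\v{s}et\v{r}il \cite{HKN}.

Compactness is the metric counterpart of finiteness, so one may ask the same question with $K$ and $L$ compact. If $L$ is only required to be separable, the answer is positive: Huhunai\v{s}vili \cite{Huh} showed that isometries between compact subsets of the Urysohn space extend to the whole space. The difficulty is to keep $L$ compact. The finite theorem does not apply to nets of $K$ in any direct way. A partial isometry need not preserve a fine net, and the finite extensions of finer and finer nets need not have uniformly bounded covering numbers.

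In this paper we answer the compact question. We have not found it posed in print, and we know of no earlier result that covers arbitrary compact $K$ with $L$ compact. The answer depends on the number of partial isometries.

A metric space is \emph{homogeneous} if its isometry group acts transitively.

\begin{theorem}\label{thm:one}
Let $K$ be a compact metric space and let $p$ be an isometry between two subsets of $K$. Then $K$ embeds isometrically into a homogeneous compact metric space $L$ such that $p$ extends to an isometry of $L$.
\end{theorem}

A \emph{tripod} is a union of three segments with a common endpoint, with the path metric.

\begin{theorem}\label{thm:two}
There are a tripod $T$ and two partial isometries of $T$ that do not both extend to isometries of any compact metric space containing $T$. Moreover, in every compact metric space containing $T$, some isometry between two-point subsets of $T$ fails to extend.
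\end{theorem}

In contrast with the last assertion, the isometries between one-point subsets can always be extended all at once, together with the global isometries.

\begin{theorem}\label{thm:hom}
Let $K$ be a compact metric space.
\begin{enumerate}
\item[(i)] $K$ embeds isometrically into the torus $(\R/\Z)^{\mathbb N}$, equipped with a suitable compatible translation invariant metric.
\item[(ii)] There are a compact connected group $H$ with a compatible left invariant metric, an action of $\Iso(K)$ on $H$ by isometric automorphisms, and an equivariant isometric embedding of $K$ into $H$.
\item[(iii)] $K$ embeds isometrically into a zero-dimensional homogeneous compact metric space iff for all $x,y\in K$,
\[
d(x,y)=\sup\{|f(x)-f(y)| : f\colon K\to\R \text{ is locally constant and $1$-Lipschitz}\}.
\]
\end{enumerate}
\end{theorem}

Now let $\PP$ be any family of partial isometries of $K$, and let $F(\PP)$ be the free group on $\PP$. In Section 4 we define a function $\Delta\colon F(\PP)\to[0,\infty)$. The number $\Delta(w)$ measures how much distances in $K$ would be shortened by forcing the word $w$ to act as the identity.

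\begin{theorem}\label{thm:crit}
Let $\PP$ be a family of partial isometries of a compact metric space $K$. The following are equivalent:
\begin{enumerate}
\item[(i)] All members of $\PP$ extend to isometries of one compact metric space containing $K$.
\item[(ii)] The same holds with a homogeneous compact metric space.
\item[(iii)] $\Delta$ is continuous at the identity in the Bohr topology of $F(\PP)$. That is, for every $\epsilon>0$ there are $\delta>0$ and a homomorphism $\pi$ from $F(\PP)$ to some orthogonal group $O(n)$ such that $\|\pi(w)-I\|<\delta$ implies $\Delta(w)\leq\epsilon$.
\end{enumerate}
\end{theorem}

The closest precedent for Theorem~\ref{thm:crit} is Rosendal's characterization \cite{Rosendal} of finitely approximable isometric actions by means of the profinite topology. As in \cite{Solecki}, \cite{Pestov} and \cite{Rosendal}, we start from copies of $K$ glued along the partial isometries. For finite $K$ one then passes to a finite quotient of the acting group. We instead shrink the metric by an invariant length function on the group. Apart from the Peter--Weyl theorem, the only substantial result we quote is the Solecki--Vershik theorem, which is used in Theorem~\ref{thm:hom}~(iii).

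Section 2 contains the definitions and a linearization lemma. Theorem~\ref{thm:hom} is proved in Section 3 and Theorem~\ref{thm:crit} in Section 4. In Section 5 we verify the criterion for a single partial isometry, which gives Theorem~\ref{thm:one}. Section 6 contains the example for Theorem~\ref{thm:two}.

\section{Preliminaries}

Throughout, $K$ is a compact metric space and $D=\diam(K)$. The results are trivial if $K$ has at most one point, so we assume $D>0$. The isometry group $\Iso(K)$ is compact in the topology of uniform convergence.

\begin{definition}{\ }
\begin{enumerate}
\item[(i)] A \emph{partial isometry} of $K$ is an isometry between two subsets of $K$.
\item[(ii)] Let $\PP$ be a family of partial isometries of $K$. A \emph{solution} for $\PP$ is a metric space $L\supseteq K$ together with, for each $p\in\PP$, an isometry of $L$ that extends $p$.
\item[(iii)] A map $\varphi$ between metric spaces is an \emph{$\epsilon$-embedding} if for all $x,y$,
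\[
d(x,y)-\epsilon\leq d(\varphi(x),\varphi(y))\leq d(x,y).
\]
\end{enumerate}
\end{definition}

A partial isometry extends uniquely to the closure of its domain, and this does not change its solutions. We therefore assume that domains and ranges are closed. A solution $L$ for $\PP$ carries an isometric action of $F(\PP)$.

\begin{definition}
An \emph{invariant length} on a group $G$ is a function $\chi\colon G\to[0,\infty)$ such that for all $g,h\in G$,
\[
\chi(1)=0,\quad \chi(g^{-1})=\chi(g),\quad \chi(gh)\leq\chi(g)+\chi(h),\quad \chi(hgh^{-1})=\chi(g).
\]
It is \emph{totally bounded} if the pseudometric $\chi(gh^{-1})$ is totally bounded.
\end{definition}

For example, $\|\pi(g)-I\|$ is a totally bounded invariant length for every homomorphism $\pi\colon G\to O(n)$. Totally bounded invariant lengths are closed under positive multiples, truncation $\chi\mapsto\min\{1,\chi\}$, and uniformly convergent sums.

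Recall that a continuous real function on a compact group is \emph{representative} if its translates span a finite-dimensional space. The representative functions form an algebra, which is uniformly dense in the continuous functions by the Peter--Weyl theorem (see \cite{HM}). The next lemma is a standard consequence.

\begin{lemma}\label{lem:PW}
Let $L$ be a compact metric space and $\epsilon>0$. There are a finite-dimensional normed space $V$, a homomorphism $\pi$ from $\Iso(L)$ to the linear isometry group of $V$, and an $\epsilon$-embedding $\varphi\colon L\to V$ such that
\[
\varphi(\gamma x)=\pi(\gamma)\varphi(x)\qquad(\gamma\in\Iso(L),\ x\in L).
\]
\end{lemma}

\begin{proof}
Let $\Gamma=\Iso(L)$, with its Haar probability measure, and let $\eta=\epsilon/6$. Let $U$ be the open set of those $\gamma\in\Gamma$ that move every point by less than $\eta$. Approximate a nonzero continuous function supported in $U$ by a representative function, square it, and normalize. This gives a representative function $k\geq0$ with
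\[
\int_\Gamma k=1,\qquad \diam(L)\int_{\Gamma\setminus U}k\leq\eta.
\]
Let $S$ be a finite $\eta$-net of $L$. For $s\in S$ put
\[
f_s(x)=\int_\Gamma k(\gamma)\,d(x,\gamma s)\,d\gamma.
\]
Then $f_s$ is $1$-Lipschitz and $|f_s(x)-d(x,s)|\leq2\eta$ for all $x$. For $\beta\in\Gamma$ we have
\[
f_s(\beta x)=\int_\Gamma k(\beta\gamma)\,d(x,\gamma s)\,d\gamma.
\]
Hence the bounded set $B=\{f_s\circ\beta: s\in S,\ \beta\in\Gamma\}$ spans a finite-dimensional space $W$.

Let $V=W^*$ with the norm $\|\xi\|=\sup_{f\in B}|\xi(f)|$. Define $(\pi(\gamma)\xi)(f)=\xi(f\circ\gamma)$ and $\varphi(x)(f)=f(x)$. Then $\pi$ is an action by linear isometries, and $\varphi$ is equivariant and $1$-Lipschitz. Given $x,y\in L$, choose $s\in S$ with $d(x,s)\leq\eta$. Then
\[
\|\varphi(x)-\varphi(y)\|\geq f_s(y)-f_s(x)\geq d(y,s)-d(x,s)-4\eta\geq d(x,y)-6\eta. \qedhere
\]
\end{proof}

The linear isometry group of $V$ is compact, so it preserves an inner product. We may thus regard $\pi$ as an orthogonal representation.

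\section{Homogeneous Compact Extensions}

A sequence of better and better $\epsilon$-embeddings gives an isometric embedding into a product with the supremum metric. That product is usually not compact. We first show that a smaller metric makes it compact and keeps the embedding isometric.

\begin{lemma}\label{lem:product}
Let $(M_n,d_n)_{n\geq1}$ be compact metric spaces, and let $\epsilon_n>0$ decrease to $0$. On $M=\prod_nM_n$ define
\[
d^M(u,v)=\inf_{n\geq1}\Bigl(\epsilon_n+\max_{i\leq n}d_i(u_i,v_i)\Bigr).
\]
Then the following hold:
\begin{enumerate}
\item[(i)] $d^M$ is a metric that induces the product topology.
\item[(ii)] $\prod_n\Iso(M_n)$ acts on $M$ by isometries. In particular, $M$ is homogeneous if every $M_n$ is.
\item[(iii)] If $\varphi_n\colon K\to M_n$ is an $\epsilon_n$-embedding for each $n$, then $\varphi=(\varphi_n)_n$ is an isometric embedding of $K$ into $M$.
\end{enumerate}
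\end{lemma}

\begin{proof}
Write $t_n(u,v)$ for the $n$-th term in the infimum. If $l=\min\{m,n\}$, then
\[
t_l(u,w)\leq t_m(u,v)+t_n(v,w).
\]
This gives the triangle inequality. Symmetry is clear, and $d^M(u,u)=0$. If $u_j\neq v_j$, then $t_n(u,v)\geq\epsilon_j$ for $n<j$ and $t_n(u,v)\geq d_j(u_j,v_j)$ for $n\geq j$. Hence $d^M(u,v)>0$.

Coordinatewise convergence implies convergence in $d^M$. Since the product topology is compact and $d^M$ is Hausdorff, the two topologies agree. This proves (i), and (ii) is immediate.

For (iii), note that for all $x,y\in K$ and all $n$,
\[
d(x,y)\leq t_n(\varphi(x),\varphi(y))\leq d(x,y)+\epsilon_n. \qedhere
\]
\end{proof}

To extend the isometries of $K$ as well, we need equivariant $\epsilon$-embeddings into homogeneous spaces.

\begin{lemma}\label{lem:Lie}
For every $\epsilon>0$ there are a compact connected Lie group $H$ with a compatible left invariant metric, an action of $\Iso(K)$ on $H$ by isometric automorphisms, and an equivariant $\epsilon$-embedding $K\to H$.
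\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:PW} to $K$ and $\epsilon/2$ to obtain $V$, $\pi$ and $\varphi$. Fix an invariant inner product on $V$, and let $H=SO(V\oplus\R)$. Let $\gamma\in\Iso(K)$ act on $H$ by conjugation with $\pi(\gamma)\oplus1$.

The Lie algebra of $H$ consists of the matrices
\[
X_{A,v}=\begin{pmatrix}A&v\\-v^{\mathsf T}&0\end{pmatrix},\qquad A\in\mathfrak{so}(V),\ v\in V.
\]
The element $\gamma$ sends $X_{A,v}$ to $X_{\pi(\gamma)A\pi(\gamma)^{-1},\,\pi(\gamma)v}$. Hence the norm
\[
\|X_{A,v}\|=\|A\|_{\rm op}+\|v\|
\]
is invariant, where $\|v\|$ is the given norm of $V$. Let $d_H$ be the length metric of the left invariant Finsler structure defined by this norm. Then $\Iso(K)$ acts by isometries of $d_H$.

Fix $0<\eta<\min\{1,\epsilon/(4D)\}$. The differential of $\exp$ at $0$ is the identity. So there is $r>0$ such that $\exp$ is a chart on a neighborhood of the ball of radius $2r$, and on this ball the Finsler norm lies between $(1-\eta)\|\cdot\|$ and $(1+\eta)\|\cdot\|$. A curve that joins two points of the ball of radius $r$ and leaves the ball of radius $2r$ has length at least $2r(1-\eta)$. It follows that whenever $\|X\|,\|Y\|\leq r$,
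\[
(1-\eta)\|X-Y\|\leq d_H(\exp X,\exp Y)\leq(1+\eta)\|X-Y\|.
\]

Choose $t>0$ with $t\|\varphi(x)\|\leq r$ for all $x\in K$, and let $\psi(x)=\exp(tX_{0,\varphi(x)})$. Then $\psi$ is equivariant. For the metric $d'=d_H/(t(1+\eta))$ it is $1$-Lipschitz, and
\[
d'(\psi(x),\psi(y))\geq(1-2\eta)\|\varphi(x)-\varphi(y)\|\geq d(x,y)-\frac{\epsilon}{2}-2\eta D\geq d(x,y)-\epsilon. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Let $\epsilon_n=2^{-n}$.

(i) Let $S_n$ be a finite $\epsilon_n/2$-net of $K$, and let $M_n=(\R/2D\Z)^{S_n}$ with the maximum of the arc length metrics. Since $|d(x,s)-d(y,s)|\leq D$, the map $x\mapsto(d(x,s))_{s\in S_n}$ is an $\epsilon_n$-embedding of $K$ into $M_n$. Apply Lemma~\ref{lem:product}.

(ii) Apply Lemma~\ref{lem:Lie} for each $\epsilon_n$, and then Lemma~\ref{lem:product}. The action on the product is coordinatewise.

(iii) Suppose first that the displayed condition holds. Let $S$ be a finite $\epsilon_n/5$-net of $K$. For each pair $s,t\in S$ choose a locally constant $1$-Lipschitz function $f_{s,t}$ with
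\[
|f_{s,t}(s)-f_{s,t}(t)|\geq d(s,t)-\epsilon_n/5.
\]
These functions form an $\epsilon_n$-embedding of $K$ into $\ell_\infty(S\times S)$. Its image $A_n$ is finite, since $K$ is compact. By the Solecki--Vershik theorem, $A_n$ is contained in a finite metric space in which all points of $A_n$ lie in one orbit of the isometry group. Let $M_n$ be this orbit. It is a finite homogeneous space, and Lemma~\ref{lem:product} gives the required extension.

Conversely, let $L\supseteq K$ be compact, homogeneous and zero-dimensional, and let $\epsilon>0$. Take a finite clopen partition of $L$ into sets of diameter at most $\epsilon$. Choose $\eta>0$ smaller than the distance between any two of its cells. Call two points equivalent if they are joined by a finite sequence with steps less than $\eta$. There are finitely many classes, each has diameter at most $\epsilon$, and $\Iso(L)$ permutes them.

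Let $N$ be the kernel of this permutation action. It is a closed subgroup of finite index. Since $L$ is homogeneous, $N$ has finitely many orbits. They are compact, hence clopen. For $y\in K$, the function $f(x)=d(x,Ny)$ is $1$-Lipschitz and constant on $N$-orbits, so it is locally constant. Moreover $f(y)=0$ and $f(x)\geq d(x,y)-\epsilon$ for all $x$.
\end{proof}

The condition in (iii) is stronger than zero-dimensionality of $K$. Let $K\subseteq\R$ be a Cantor set of positive Lebesgue measure. A locally constant $1$-Lipschitz function on $K$ changes between the two endpoints by at most the total length of the gaps, which is less than $D$. Thus every homogeneous compact extension of this Cantor set contains a nondegenerate continuum.

\section{A Characterization of Extendable Families}

Fix a family $\PP$ of partial isometries of $K$, and let $F=F(\PP)$. A \emph{letter} is an element of $\PP$ or the formal inverse of one. The letter $p^{-1}$ is interpreted as the inverse partial isometry.

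\begin{definition}
Let $w=p_n\cdots p_1$ be a word with $n\geq1$, and let $x,y\in K$. A \emph{$w$-chain from $y$ to $x$} is a sequence $z_1,\dots,z_n$ with $z_i\in\dom(p_i)$. Its \emph{cost} is
\[
d(y,z_1)+\sum_{i=1}^{n-1}d(p_iz_i,z_{i+1})+d(p_nz_n,x).
\]
For $w\in F\setminus\{1\}$, let $\rho_w(x,y)\in[0,\infty]$ be the infimum of the costs of the chains from $y$ to $x$ for the reduced word representing $w$. Let $\rho_1=d$. Finally, define
\[
\Delta(w)=\sup_{x,y\in K}\max\{0,\ d(x,y)-\rho_w(x,y)\}.
\]
\end{definition}

Note that $0\leq\Delta\leq D$ and $\Delta(1)=0$.

\begin{lemma}\label{lem:rho}
For all $v,w\in F$ and $x,y,z\in K$ the following hold:
\begin{enumerate}
\item[(i)] $\rho_{w^{-1}}(y,x)=\rho_w(x,y)$.
\item[(ii)] $\rho_{vw}(x,z)\leq\rho_v(x,y)+\rho_w(y,z)$.
\item[(iii)] $\rho_p(py,y)=0$ if $p\in\PP$ and $y\in\dom(p)$.
\item[(iv)] In every solution for $\PP$, $d(x,wy)\leq\rho_w(x,y)$.
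\end{enumerate}
\end{lemma}

\begin{proof}
For (i), reverse the chains. Part (iii) is clear, and (iv) follows from the triangle inequality by induction on the length of $w$.

For (ii), concatenate a $w$-chain from $z$ to $y$ with a $v$-chain from $y$ to $x$. By the triangle inequality at $y$, we obtain a chain for the concatenated word whose cost is at most the sum of the two costs. It remains to see that cancelling two adjacent inverse letters does not increase the cost. Suppose $p_{i+1}=p_i^{-1}$. The terms involving $z_i$ and $z_{i+1}$ have the form
\[
d(a,z_i)+d(p_iz_i,z_{i+1})+d(p_i^{-1}z_{i+1},b).
\]
Since $z_{i+1}\in\range(p_i)$, the middle term equals $d(z_i,p_i^{-1}z_{i+1})$. So the sum is at least $d(a,b)$, which is the term that replaces it when $z_i$ and $z_{i+1}$ are deleted.
\end{proof}

The following lemma is our main tool for constructing compact solutions.

\begin{lemma}\label{lem:length}
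Suppose that for every $\epsilon>0$ there are a totally bounded invariant length $\chi$ on $F$ and $\delta>0$ such that $\chi(w)<\delta$ implies $\Delta(w)\leq\epsilon$. Then $\PP$ has a compact solution.
\end{lemma}

\begin{proof}
For $n\geq1$, let $\chi_n$ and $\delta_n$ be given by the hypothesis for $\epsilon=2^{-n}D$. Define
\[
\chi(w)=\sum_{n\geq1}2^{1-n}D\min\{1,\chi_n(w)/\delta_n\}.
\]
This is a totally bounded invariant length. If $2^{-n}D<\Delta(w)\leq2^{1-n}D$, then $\chi_n(w)\geq\delta_n$, and so $\chi(w)\geq2^{1-n}D$. Thus $\chi\geq\Delta$.

On $F\times K$ define
\[
\sigma\bigl((u,x),(v,y)\bigr)=\inf_{g\in F}\bigl(\rho_{u^{-1}gv}(x,y)+\chi(g)\bigr).
\]
Taking $g=uv^{-1}$, we get
\begin{equation}\label{eq:tb}
\sigma\bigl((u,x),(v,y)\bigr)\leq d(x,y)+\chi(uv^{-1}).
\end{equation}
In particular, $\sigma$ is finite and vanishes on the diagonal. It is symmetric by Lemma~\ref{lem:rho}~(i). By Lemma~\ref{lem:rho}~(ii), for all $g,h\in F$,
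\[
\rho_{u^{-1}ghw}(x,z)+\chi(gh)\leq\rho_{u^{-1}gv}(x,y)+\chi(g)+\rho_{v^{-1}hw}(y,z)+\chi(h).
\]
This gives the triangle inequality, so $\sigma$ is a pseudometric. By \eqref{eq:tb} it is totally bounded. Let $L$ be the completion of the associated metric space. Then $L$ is compact.

Let $F$ act on $F\times K$ by $h\cdot(u,x)=(hu,x)$. The substitution $g\mapsto hgh^{-1}$ in the infimum shows that $\sigma$ is invariant. Hence $F$ acts on $L$ by isometries.

For all $g\in F$ and $x,y\in K$ we have
\[
\rho_g(x,y)+\chi(g)\geq\rho_g(x,y)+\Delta(g)\geq d(x,y).
\]
Together with \eqref{eq:tb}, this shows that $x\mapsto(1,x)$ is an isometric embedding of $K$ into $L$. Finally, if $p\in\PP$ and $y\in\dom(p)$, then
\[
\sigma\bigl((1,py),(p,y)\bigr)\leq\rho_p(py,y)=0.
\]
Thus the action of the generator $p$ on $L$ extends the partial isometry $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
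(ii)$\Rightarrow$(i) is trivial. For (i)$\Rightarrow$(ii), apply Theorem~\ref{thm:hom}~(ii) to a compact solution. The implication (iii)$\Rightarrow$(i) follows from Lemma~\ref{lem:length} with $\chi(w)=\|\pi(w)-I\|$.

For (i)$\Rightarrow$(iii), let $L$ be a compact solution and let $\epsilon>0$. Apply Lemma~\ref{lem:PW} to $L$ and $\epsilon/2$, and regard $\pi$ as an orthogonal representation of $F$. Since $\varphi(K)$ is bounded and all norms on $V$ are equivalent, there is $C>0$ such that
\[
\|\varphi(wy)-\varphi(y)\|\leq C\|\pi(w)-I\|\qquad(w\in F,\ y\in K).
\]
By Lemma~\ref{lem:rho}~(iv), for all $x,y\in K$,
\begin{align*}
d(x,y)&\leq\epsilon/2+\|\varphi(x)-\varphi(wy)\|+\|\varphi(wy)-\varphi(y)\|\\
&\leq\epsilon/2+\rho_w(x,y)+C\|\pi(w)-I\|.
\end{align*}
So $\delta=\epsilon/(2C)$ is as required.
\end{proof}

\section{Extending One Partial Isometry}

In this section $\PP=\{p\}$, and $A=\dom(p)$ is closed. We identify $F(\PP)$ with $\Z$ and write $\rho_n$ and $\Delta(n)$ accordingly.

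Let $C$ be the set of $x\in K$ such that $p^nx$ is defined for all $n\in\Z$. This is a compact subset of $A$, possibly empty, and $p$ restricts to an isometry of $C$ onto itself. Put
\[
\tau(n)=\sup_{c\in C}d(c,p^nc),
\]
with $\tau=0$ if $C=\varnothing$. Since $\Iso(C)$ is compact, $\tau$ is a totally bounded invariant length on $\Z$.

We show that a long chain of bounded cost must pass close to $C$, and that this bounds $\Delta(n)$ in terms of $\tau(n)$.

\begin{lemma}\label{lem:shadow}
For every $\eta>0$ there is $m\geq1$ with the following property. If $z_{-m},\dots,z_m\in A$ and
\[
\sum_{i=-m}^{m-1}d(pz_i,z_{i+1})\leq\frac1m,
\]
then there is $c\in C$ with $d(z_0,c)<\eta$.
\end{lemma}

\begin{proof}
Suppose that for every $m$ there is a counterexample $(z^m_i)_{|i|\leq m}$. By compactness of $A$ and a diagonal argument, there is a subsequence along which $z^m_i$ converges to some $z_i\in A$ for every $i\in\Z$. Then $pz_i=z_{i+1}$ for all $i$, so $z_0\in C$. For large $m$ in the subsequence we have $d(z^m_0,z_0)<\eta$, a contradiction.
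\end{proof}

\begin{lemma}\label{lem:Delta}
For every $\eta>0$ there is $N\geq1$ such that $\Delta(n)\leq\tau(n)+2\eta$ whenever $|n|\geq N$.
\end{lemma}

\begin{proof}
Take $m$ from Lemma~\ref{lem:shadow}. Let $M\geq mD$ be an integer, and let $N=(2m+1)M$. Both $\Delta$ and $\tau$ are even, so we may assume $n\geq N$. Let $z_1,\dots,z_n$ be a $p^n$-chain from $y$ to $x$, of cost $\ell$. We must show that
\[
d(x,y)\leq\ell+\tau(n)+2\eta.
\]
This is clear if $\ell\geq D$, so assume $\ell<D$.

Divide $z_1,\dots,z_N$ into $M$ consecutive blocks of length $2m+1$. In one of the blocks the terms $d(pz_i,z_{i+1})$ add up to at most $D/M\leq1/m$. Hence there are an index $j$ and $c\in C$ with $d(z_j,c)<\eta$.

Let $c_i=p^{i-j}c$ for $i\in\Z$. Since $z_i,c_i\in A$, we have $d(pz_i,c_{i+1})=d(z_i,c_i)$ for $1\leq i\leq n$. Therefore, for $1\leq i<n$,
\[
|d(z_{i+1},c_{i+1})-d(z_i,c_i)|\leq d(pz_i,z_{i+1}).
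\]
Summing from $j$ down to $1$, and from $j$ up to $n$, we obtain
\begin{align*}
d(y,c_1)&\leq d(y,z_1)+\sum_{i=1}^{j-1}d(pz_i,z_{i+1})+\eta,\\
d(x,c_{n+1})&\leq d(pz_n,x)+\sum_{i=j}^{n-1}d(pz_i,z_{i+1})+\eta.
\end{align*}
The right-hand sides add up to $\ell+2\eta$. Since $c_{n+1}=p^nc_1$,
\[
d(x,y)\leq d(x,c_{n+1})+d(c_{n+1},c_1)+d(c_1,y)\leq\ell+\tau(n)+2\eta. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $\epsilon>0$ and $\eta=\min\{1,\epsilon/3\}$. Take $N$ from Lemma~\ref{lem:Delta}, and define
\[
\chi(n)=\begin{cases}\tau(n)&\text{if $N$ divides $n$,}\\ \tau(n)+1&\text{otherwise.}\end{cases}
\]
This is a totally bounded invariant length on $\Z$. Suppose $\chi(n)<\eta$. Then $N$ divides $n$, so either $n=0$ or $|n|\geq N$. In both cases $\Delta(n)\leq3\eta\leq\epsilon$.

By Lemma~\ref{lem:length}, $\{p\}$ has a compact solution. By Theorem~\ref{thm:crit}, it has a homogeneous one.
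\end{proof}

\section{Two Partial Isometries of a Tripod}

Let $T$ be the tripod whose three legs have length $10$. Choose isometric embeddings $a,b\colon[-10,10]\to T$ that agree on $[-10,0]$ and map $[0,10]$ onto the two remaining legs. In particular, $d(a(1),b(1))=2$. Define partial isometries $p$ and $q$ of $T$ by
\begin{align*}
p(a(t))&=a(t+1)&&(-10\leq t\leq9),\\
q(b(t))&=a(t+\sqrt2)&&(-10\leq t\leq10-\sqrt2).
\end{align*}

The obstruction is that an equivariant image of a segment in a finite-dimensional space satisfies a linear recurrence, and so cannot branch.

\begin{lemma}\label{lem:tripod}
Let $V$ be a finite-dimensional real vector space, let $P,Q\in GL(V)$, and let $\varphi\colon T\to V$ be a map. Suppose that $\varphi\circ p=P\circ\varphi$ on $\dom(p)$ and $\varphi\circ q=Q\circ\varphi$ on $\dom(q)$. Then $\varphi(a(1))=\varphi(b(1))$.
\end{lemma}

\begin{proof}
Let $n=\dim V$, which we may assume positive. Put $f=\varphi\circ a$ and $g=\varphi\circ b$. Then $f=g$ on $[-10,0]$, and
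\begin{align}
f(t+1)&=Pf(t)&&(-10\leq t\leq9),\label{eq:P}\\
f(t+\sqrt2)&=Qg(t)&&(-10\leq t\leq10-\sqrt2).\label{eq:Q}
\end{align}

Choose $\delta\in\Z+\sqrt2\,\Z$ with $0<\delta<1/n$, and write it as a sum of steps $\pm1$ and $\pm\sqrt2$. Order the steps as follows. While steps of both signs remain, take a positive step if the current sum is at most $0$, and a negative step otherwise. After that, the partial sums move monotonically to $\delta$. Thus all partial sums lie in $[-\sqrt2,\sqrt2]$.

If we start at $t\in[-8,-2]$ and follow these steps, we stay in $[-10,0]$, where $f=g$. By \eqref{eq:P} and \eqref{eq:Q}, the corresponding product $W$ of the maps $P^{\pm1}$ and $Q^{\pm1}$ satisfies
\[
f(t+\delta)=Wf(t)\qquad(-8\leq t\leq-2).
\]
Let $\sum_{j=0}^nc_j\lambda^j$, with $c_n=1$, be the characteristic polynomial of $W$. Since $n\delta<1$, the Cayley--Hamilton theorem gives
\begin{equation}\label{eq:rec}
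\sum_{j=0}^nc_jf(t+j\delta)=0
\end{equation}
for $-8\leq t\leq-3$. Applying powers of $P$ and using \eqref{eq:P}, we see that \eqref{eq:rec} holds for $-8\leq t\leq9$. By \eqref{eq:Q} we have $g(t)=Q^{-1}f(t+\sqrt2)$, so $g$ satisfies the same recurrence for $-8\leq t\leq7$.

Thus $h=f-g$ vanishes on $[-10,0]$ and satisfies
\[
h(s)=-\sum_{j=0}^{n-1}c_j\,h\bigl(s-(n-j)\delta\bigr)\qquad(0\leq s\leq7).
\]
By induction on $k$, it vanishes on $[-10,k\delta]$ whenever $k\delta\leq7$. In particular, $h(1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $L\supseteq T$ be a compact metric space. Apply Lemma~\ref{lem:PW} to $L$ and $\epsilon=1$ to obtain $V$, $\pi$ and $\varphi$. Then
\begin{equation}\label{eq:sep}
\|\varphi(a(1))-\varphi(b(1))\|\geq1.
\end{equation}
If $p$ and $q$ extended to $\hat p,\hat q\in\Iso(L)$, then Lemma~\ref{lem:tripod} would apply with $P=\pi(\hat p)$ and $Q=\pi(\hat q)$. This contradicts \eqref{eq:sep}.

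Next suppose that every isometry between two-point subsets of $T$ extends to an isometry of $L$. Then any two points of $T$ lie in the same $\Iso(L)$-orbit. Fix a $\pi$-invariant inner product on $V$. For $x,y\in T$, the number $\langle\varphi(x),\varphi(y)\rangle$ depends only on $d(x,y)$.

Consequently, for every partial isometry $r$ of $T$, the assignment $\varphi(x)\mapsto\varphi(rx)$, for $x\in\dom(r)$, is well defined and preserves inner products. It therefore extends to an orthogonal transformation of $V$. Taking $r=p$ and $r=q$, we again obtain the hypotheses of Lemma~\ref{lem:tripod}, contradicting \eqref{eq:sep}.
\end{proof}

This argument uses the segments of $T$ in an essential way. We do not know whether every finite family of partial isometries of a zero-dimensional compact metric space has a compact solution.

\begin{thebibliography}{99}

\bibitem{HL} B. Herwig and D. Lascar, \emph{Extending partial automorphisms and the profinite topology on free groups}, Trans. Amer. Math. Soc. 352 (2000), 1985--2021.

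\bibitem{HM} K. H. Hofmann and S. A. Morris, \emph{The Structure of Compact Groups}, De Gruyter Studies in Mathematics 25, De Gruyter, Berlin, 1998.

\bibitem{Hru} E. Hrushovski, \emph{Extending partial isomorphisms of graphs}, Combinatorica 12 (1992), 411--416.

\bibitem{HKN} J. Hubi\v{c}ka, M. Kone\v{c}n\'y and J. Ne\v{s}et\v{r}il, \emph{A combinatorial proof of the extension property for partial isometries}, Comment. Math. Univ. Carolin. 60 (2019), 39--47.

\bibitem{Huh} G. E. Huhunai\v{s}vili, \emph{On a property of Uryson's universal metric space} (Russian), Dokl. Akad. Nauk SSSR 101 (1955), 607--610.

\bibitem{Pestov} V. Pestov, \emph{A theorem of Hrushovski--Solecki--Vershik applied to uniform and coarse embeddings of the Urysohn metric space}, Topology Appl. 155 (2008), 1561--1575.

\bibitem{Rosendal} C. Rosendal, \emph{Finitely approximable groups and actions. Part I: The Ribes--Zalesski\u{\i} property}, J. Symbolic Logic 76 (2011), 1297--1306.

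\bibitem{Solecki} S. Solecki, \emph{Extending partial isometries}, Israel J. Math. 150 (2005), 315--331.

\bibitem{Vershik} A. M. Vershik, \emph{Globalization of the partial isometries of metric spaces and local approximation of the group of isometries of Urysohn space}, Topology Appl. 155 (2008), 1618--1626.

\end{thebibliography}

\end{document}
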